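\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Modified triangular rogue waves]{The modified triangular rogue waves of the Gerdjikov-Ivanov equation at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the conjecture of Guo, Zhang, Xu, Wu and He on the modified triangular rogue waves of the Gerdjikov-Ivanov equation. At every order $k\ge3$ the outer shell consists of exactly $3k-3$ first order waves, located by an explicit polynomial whose roots we prove to be simple. The center tends to the fundamental wave of order $k-3$ when $k\le5$, but it breaks up for every $k\ge6$. A small change of the mixing coefficients restores the conjectured structure at all orders. We also find the limiting shape of the shell.
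\end{abstract}

\section{{\bf Introduction}}

Rogue waves are short-lived waves of large amplitude that grow out of a nearly uniform background. They were first reported on the open sea and have since been produced in water tanks, optical fibers and plasmas. Their basic model is Peregrine's rational solution of the nonlinear Schr\"odinger equation \cite{Per}. Its higher order analogues carry free parameters. When these are large, the solution separates into simpler waves arranged in a geometric pattern.

The Gerdjikov-Ivanov (GI) equation \cite{GI},
\begin{equation}\label{GI}
\ii q_t+q_{xx}-\ii q^2\bar q_x+\tfrac12q^3\bar q^{\,2}=0,
\end{equation}
is one of the three standard derivative nonlinear Schr\"odinger equations. Its Darboux transformation and its lowest rogue waves were obtained in \cite{Fan,XH}. Guo, Zhang, Xu, Wu and He \cite{G} gave a determinant formula for rogue waves of every order $k$ and sorted their plots into four basic patterns. The one they singled out as new is the \emph{modified triangular structure}. At order five it shows twelve first order waves around a second order wave. They conjectured that at order $k$ it has $3k-3$ first order waves on a triangular shell and a wave of order $k-3$ in the center.

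A general theory of such patterns has been developed since then. Yang and Yang showed that they are governed by the roots of the Yablonskii-Vorob'ev hierarchy \cite{YY1} or, for several large parameters, of Adler-Moser polynomials \cite{AM,YY2}. A simple root produces one first order wave. The effect of multiple roots was analyzed by Lin and Ling \cite{LL} and by Yang and Yang \cite{YY3}. This theory reduces a pattern to the root multiplicities of a polynomial, which must then be found separately. Nonzero roots are known to be simple for the Yablonskii-Vorob'ev polynomials \cite{FOU} and for the Umemura polynomials \cite{CLL}, which govern the arc patterns of \cite{YY4}. Wu and Zhang \cite{WZ} recently proved the same for a single large parameter of sufficiently high index. These results do not cover the family behind the modified triangular structure, and we have found no proof or disproof of the conjecture in the literature.

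In this paper we decide it for every $k$. The shell is as conjectured. The center stays together exactly when $k\le5$, and it does so for all $k$ if two exponentials in \cite{G} are replaced by their linear parts. The main step is to prove that the relevant roots are simple at every order. We reduce this to a property of Bessel polynomials at three points and prove that property $3$-adically. Valuations are a classical tool for Bessel polynomials (see \cite{FT}), but here they are applied to a power series built from the Bessel equation. The passage from roots to waves follows the principle of \cite{YY1,YY2,YY3}. We prove the uniform version that we need, using a Grassmannian in the manner of Segal and Wilson \cite{SW}.

Section 2 recalls the Darboux formula and puts it in a form suited to large parameters. Section 3 treats the polynomials. Section 4 describes the shell and the center, and Section 5 concludes.

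\section{{\bf Darboux transformation for the Gerdjikov-Ivanov equation}}

{\bf 2.1 The determinant formula}\medskip

Fix $a\in\mathbb R$ and $c>0$ with $\kappa=\sqrt{c^2-2a}>0$. The seed is $q_0=ce^{\ii\Phi}$, where $\Phi=ax-(a^2+ac^2-c^4/2)t$. Over this seed, the Lax pair of \cite{G} has the fundamental matrix $e^{\ii\Phi\sigma_3/2}e^{\xi X}$, where $\sigma_3={\rm diag}(1,-1)$ and
\[
X=\begin{pmatrix}-\ii\beta&\lambda c\\-\lambda c&\ii\beta\end{pmatrix},\qquad
\beta=\lambda^2+\frac{a-c^2}2,\qquad \xi=x+(2\lambda^2-a)t .
\]
We have $X^2=c_1^2I$ with $c_1^2=-(\lambda c+\ii\beta)(\lambda c-\ii\beta)$. Put $\lambda_0=(\kappa+\ii c)/2$ and $\lambda=\lambda_0+\epsilon$. Then
\[
\lambda c+\ii\beta=\ii\epsilon(\kappa+\epsilon),\qquad \lambda c-\ii\beta=2c\lambda_0+O(\epsilon).
\]
So $c_1^2$ is a local coordinate, and $\epsilon=d\,c_1^2+O(c_1^4)$ with $d=\ii/(2c\kappa\lambda_0)$. Also $\xi=Z+t\,O(\epsilon)$, where
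\[
Z=x-2at+\ii c\kappa t .
\]
We use $Z$ as a complex coordinate on the $(x,t)$ plane.

The eigenfunction that defines the modified triangular structure in \cite[Section 4.1]{G} is
\begin{equation}\label{psi}
\psi=\frac2{\lambda c}\,e^{\ii\Phi\sigma_3/2}e^{\xi X}\left[D_1\binom{\lambda c}{\ii\beta}+D_2\binom{\ii\beta}{\lambda c}\right].
\end{equation}
For $S\in\mathbb C$ let $\tau=S\epsilon c_1^2$. We consider two choices of the coefficients:
\[
{\rm(E)}\quad D_1=e^{-\ii\tau},\ \ D_2=e^{\ii\tau};\qquad\qquad
{\rm(L)}\quad D_1=1-\ii\tau,\ \ D_2=1+\ii\tau .
\]
Choice (E) is that of \cite{G}, with $S_1=S$ and the other $S_j$ equal to zero. In both cases $\psi$ has a simple zero at $\lambda_0$ (the eigenvalue called $\lambda_2$ there), as the degenerate formula requires. Write $\psi=\epsilon\,e^{\ii\Phi\sigma_3/2}(\phi,\varphi)^T$ and $h^*(\lambda)=\overline{h(\bar\lambda)}$. The eigenfunction at $\bar\lambda_0$ is fixed by the reduction $(\psi_1,\psi_2)\mapsto(-\psi_2^*,\psi_1^*)$.

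The determinant formula \cite[Proposition 1]{G} is Cramer's rule for the following problem. Find a row $\rho=(\rho_1,\rho_2)=(A(\lambda^2),\lambda B(\lambda^2))$, with $A$ monic of degree $k$ and $\deg B\le k-1$, such that
\begin{equation}\label{lin}
\rho_1\phi+\rho_2\varphi=O(\epsilon^k),\qquad \rho_1^*\varphi-\rho_2^*\phi=O(\epsilon^k).
\end{equation}
If $b$ is the coefficient of degree $k-1$ in $B$, the $k$-th order rogue wave of \eqref{GI} is
\begin{equation}\label{sol}
q^{[2k]}=(-1)^kq_0\,u,\qquad u=(-1)^k(1+2\ii b/c).
\end{equation}

\medskip{\bf 2.2 Rogue waves as subspaces}\medskip

Let $\mathbf e=(1,1)^T$. The vectors $\mathbf e$ and $X\mathbf e=(\lambda c-\ii\beta)(1,-1)^T$ form a basis of $\mathbb C[[\epsilon]]^2$. Hence $h(s)\mapsto h(X)\mathbf e$ identifies $\mathbb C[[s]]$ with $\mathbb C[[\epsilon]]^2$, and $s^2$ acts as $c_1^2$. Vectors modulo $\epsilon^k$ become elements of $\cV_k=\mathbb C[s]/(s^{2k})$. Two vectors $h_1,h_2$ have determinant $O(\epsilon^k)$ exactly when $h_1(-s)h_2(s)$ is even in $\cV_k$.

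Let $\cG_k$ be the set of $k$-dimensional subspaces of $\cV_k$ in which every pair of elements has this property. It is a compact subset of the Grassmannian. For $f(0)\ne0$ it contains
\[
L_k(f)={\rm span}\{f,\,s^2f,\dots,s^{2k-2}f\}.
\]
For $L\in\cG_{k-1}$, let $sL\in\cG_k$ be $s$ times the preimage of $L$ in $\mathbb C[[s]]$, reduced modulo $s^{2k}$.

The bracket in \eqref{psi} equals $\frac12[(D_1+D_2)(\lambda c+\ii\beta)\mathbf e+(D_1-D_2)X\mathbf e]$. So, up to an invertible scalar series, $(\phi,\varphi)^T$ corresponds to $e^{\xi s}f$, where
\begin{equation}\label{f}
f=1-\frac{S\,T\,s^3}{\kappa+\epsilon},\qquad T=\frac{\tan\tau}{\tau}\ \text{ for (E)},\qquad T=1\ \text{ for (L)}.
\end{equation}
Here $\epsilon$ and $T$ are series in $s^2$. With $L=e^{\xi s}L_k(f)$, the conditions \eqref{lin} read
\begin{equation}\label{linL}
(\rho_2,-\rho_1)^T\in L,\qquad(\rho_1^*,\rho_2^*)^T\in L .
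\end{equation}

\begin{proposition}\label{reg}
For every $L\in\cG_k$, problem \eqref{linL} has a unique solution. The number $u(L)$ given by \eqref{sol} is a Lipschitz function on $\cG_k$, and $u(sL)=u(L)$. In particular $u(s^k\cV_k)=1$.
\end{proposition}

\begin{proof}
After conjugating the second condition, \eqref{linL} is a linear system of $2k$ equations in $2k$ unknowns. Let $\rho$ solve the homogeneous system, so that $\deg A\le k-1$. The determinant of the two vectors in \eqref{linL} is $\rho_1\rho_1^*+\rho_2\rho_2^*$. This is a real polynomial in $\lambda^2$ of degree at most $2k-1$. It vanishes to order $k$ at the nonreal point $\lambda_0^2$, and hence also at $\bar\lambda_0^2$. So it is zero, and taking $\lambda$ real gives $\rho=0$. Therefore $u$ is smooth near the compact set $\cG_k$.

Now let $\rho$ solve the problem for $L\in\cG_{k-1}$. Since $X$ is traceless and $(X^*)^T=-X$, the row
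\[
\ii\rho X=\bigl(\beta A-\ii c\lambda^2B,\ \lambda(\ii cA-\beta B)\bigr)
\]
solves it for $sL$. This replaces $b$ by $\ii c-b$, which changes the sign of $1+2\ii b/c$. For $k=0$ we have $\rho=(1,0)$ and $u=1$.
\end{proof}

The \emph{fundamental} wave of order $n$, obtained for $D_1=D_2=1$, is $u_n(Z)=u(e^{\xi s}L_n(1))$. At $Z=0$ the solution of \eqref{lin} is given by $\rho_1+\rho_2=(\lambda-\lambda_0)^n(\lambda+\bar\lambda_0)^n$, so $|u_n(0)|=2n+1$. We have $u_0=1$ and
\[
u_1(Z)=u(L_1(1+Zs))=-1-\frac{2\kappa(1+W)(1-\bar W)}{\kappa(1+|W|^2)-2\ii c\,{\rm Re}\,W},\qquad W=2c\lambda_0Z .
\]

Let $\pi_0$ and $\pi_1$ be the Pl\"ucker coordinates for the exponent sets $\{k,k+1,\dots,2k-1\}$ and $\{k-1,k+1,\dots,2k-1\}$. For a fixed basis of $M$ we have $\partial_z\pi_0(e^{zs}M)=\pi_1(e^{zs}M)$. Also $\pi_0(sM)=\pi_0(M)$. For $r\in\mathbb C$ with $|r|\ge1$, let $\delta_rh(s)=h(rs)$. This dilation preserves $\cG_k$.

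\begin{lemma}\label{dil}
{\rm(a)} For $M,M'$ in a fixed compact subset of $\cG_k\cap\{\pi_0\ne0\}$,
\[
|u(\delta_rM)-u(\delta_rM')|\le C\,{\rm dist}(M,M')/|r|,\qquad u(\delta_rM)=1+O(|r|^{-1}).
\]
{\rm(b)} Let $z_*$ be a simple zero of $\pi_0(e^{zs}M)$. Suppose that $M_r(z)\in\cG_k$ differs from $e^{zs}M$ by $O(\gamma)$ in $C^1$ near $z_*$, where $\gamma\to0$ as $r\to\infty$. Then there is $z_r=z_*+O(\gamma)$ such that, uniformly in a fixed neighborhood of $z_*$,
\[
u(\delta_rM_r(z))=u_1(r(z-z_r))+O(\gamma+|r|^{-1}).
\]
\end{lemma}

\begin{proof}
(a) Where $\pi_0\neq0$, a subspace has a basis $s^j+\sum_{i<k}w_{ij}s^i$, $k\le j<2k$. The dilation replaces $w_{ij}$ by $r^{i-j}w_{ij}$. Apply Proposition \ref{reg}, noting that $w=0$ is the subspace $s^k\cV_k$.

(b) Near $z_*$ we have $\pi_1\ne0$. So $M_r(z)$ has a basis $s^{k-1}+\alpha s^k+\cdots$ and $s^j+\alpha_js^k+\cdots$ for $j>k$. Here the dots are powers below $s^{k-1}$, and $\alpha=\pi_0/\pi_1$. The dilation multiplies $\alpha$ by $r$ and makes all other coordinates $O(|r|^{-1})$. Thus $\delta_rM_r(z)$ is within $O(|r|^{-1})$ of $s^{k-1}L_1(1+r\alpha s)$, where $u$ equals $u_1(r\alpha)$.

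For $e^{zs}M$ we have $\alpha=z-z_*+O(|z-z_*|^2)$. So the function $\alpha$ of $M_r(z)$ has a zero $z_r=z_*+O(\gamma)$, and
\[
\alpha=(z-z_r)\bigl(1+O(\gamma+|z-z_r|)\bigr).
\]
With $w=r(z-z_r)$, the chordal distance between $r\alpha$ and $w$ is at most
\[
C\Bigl(\gamma+\frac{|w|}{|r|}\Bigr)\frac{|w|}{1+|w|^2}=O(\gamma+|r|^{-1}).
\]
Since $u_1$ is Lipschitz for this distance, the claim follows.
\end{proof}

Because $t=O(|Z|)$, for bounded $z=Z/r$ we have
\begin{equation}\label{flow}
\delta_r^{-1}e^{\xi s}=e^{zs}+O(|r|^{-2})\quad\text{in }C^1 .
\end{equation}
Moreover $\pi_0(e^{zs}L_n(1))$ is the Wronskian of $z,z^3/3!,\dots,z^{2n-1}/(2n-1)!$, a nonzero multiple of $z^{n(n+1)/2}$. Taking $r=|Z|$ in Lemma \ref{dil}(a) therefore gives
\begin{equation}\label{decay}
u_n(Z)=1+O(|Z|^{-1}).
\end{equation}

\section{{\bf The polynomials of the triangular shell}}

For an odd number $p=2m+1\le2n-1$, define
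\[
\Theta_{n,p}(z)=\pi_0\bigl(e^{zs}L_n(1+s^p)\bigr)={\rm Wr}(f_1,f_3,\dots,f_{2n-1}),\qquad f_j=\frac{z^j}{j!}+\frac{z^{j-p}}{(j-p)!},
\]
where the second term is omitted if $j<p$. Up to a constant, this is the Adler-Moser polynomial with generating function $\exp(zs+{\rm artanh}\,s^p)$. Expand the Wronskian multilinearly. The exponents $j$ are odd and the exponents $j-p$ are even, so every term is a nonzero monomial. Hence $\Theta_{n,p}$ is a power of $z$ times a polynomial in $z^p$ of degree $n-m$ with nonzero constant term. In particular, for $k\ge2$,
\begin{equation}\label{Pdef}
\Theta_{k,3}(z)={\rm const}\cdot z^{(k-2)(k-3)/2}P_k(z^3),
\end{equation}
where $P_k$ is monic of degree $k-1$ and $P_k(0)\ne0$.

\medskip{\bf 3.1 Simplicity of the roots}\medskip

Let $\omega=e^{2\pi\ii/3}$ and $\nu=k+\frac12$, and let $\cD$ denote the Euler operator $y\,\partial_y$ in the variable at hand. The reverse Bessel polynomials are
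\[
\theta_k(y)=\sum_{j=0}^k\binom{k+j}{2j}(2j-1)!!\;y^{k-j}.
\]
The functions $\chi_k=e^{-y}\theta_k$ satisfy the classical identities \cite{Gro}
\begin{equation}\label{bes}
\cD\chi_k=-y^2\chi_{k-1},\qquad\cD(\cD-2\nu)\chi_k=y^2\chi_k .
\end{equation}
The second one shows that the odd part of $\chi_k$ is $O(y^{2k+1})$. Put
\[
\Delta_k(z)=\det\bigl(\theta_k(y),\ y^2\theta_{k-1}(y),\ y^2\theta_k(y)\bigr)_{y=z,\,\omega z,\,\omega^2z}.
\]

\begin{lemma}\label{red}
Every nonzero root $z$ of $\Theta_{k,3}$ is a root of $\Delta_k$. If it is a multiple root of $\Theta_{k,3}$, then a nontrivial linear combination of $\theta_k(y)$ and $y^2\theta_{k-1}(y)$ vanishes at $y=z,\omega z,\omega^2z$.
\end{lemma}

\begin{proof}
Let $L=e^{zs}L_k(1+s^3)$. Since $\pi_0(L)=0$, the space $L$ contains a polynomial $h\ne0$ of degree at most $k-1$. At a multiple root we also have $\pi_1(L)=0$, so $L$ contains some $\tilde h\neq0$ involving only the exponents $0,\dots,k-2$ and $k$. The degrees of $h$ and $\tilde h$ cannot be $k-1$ and $k$, because $h(-s)\tilde h(s)$ is even. So at a multiple root we may take $\deg h\le k-2$.

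Put $H=(1-s^3)h$. Then $He^{-zs}$ is even in $\cV_k$. The polynomials $\theta_k(zs)$, $s^2\theta_{k-1}(zs)$ and $s^2\theta_k(zs)$ have the same property, and their degrees are $k$, $k+1$ and $k+2$. No nonzero polynomial of degree below $k$ has it, because $\pi_0(e^{zs}L_k(1))\ne0$. Hence $H$ is a combination of these three, and of the first two if $\deg h\le k-2$. Finally, $H$ vanishes at $s=1,\omega,\omega^2$.
\end{proof}

\begin{theorem}\label{simple}
For every $k\ge2$, all roots of $P_k$ are simple.
\end{theorem}

\begin{proof}
Suppose that $z_0\ne0$ is a multiple root of $\Theta_{k,3}$. It is algebraic, as are the coefficients of the combination in Lemma \ref{red}. Embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_3$, and let $\mathbb Z_{(3)}$ be the ring of rationals with denominator prime to $3$. We will construct a power series that must vanish at $z_0$ but has no zero in the punctured $3$-adic unit disc.

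{\bf i)} \emph{We have $|z_0|_3<1$.} Scale the combination in Lemma \ref{red} so that the larger of its two coefficients is a $3$-adic unit. Its reduction is nonzero, since $\theta_k$ and $y^2\theta_{k-1}$ are monic of different degrees. The reduction is divisible by $y^{k-1}$, since $3$ divides $(2j-1)!!$ for $j\ge2$. So at least $k-1$ of its at most $k+1$ roots satisfy $|y|_3<1$. The three roots $\omega^jz_0$ have the same absolute value, which is therefore less than $1$.

{\bf ii)} \emph{The power series.} Let $\mathbf m=(\chi_k,\cD\chi_k)^T=e^{-y}(\theta_k,-y^2\theta_{k-1})^T$, and form the $2\times2$ matrix
\[
M(v)=\bigl(e^{z}\mathbf m(zv),\ e^{-z}\mathbf m(-zv)\bigr).
\]
Its entries are $e^{\mp z(v-1)}$ times polynomials with integer coefficients. Expand in powers of $z$ and reduce modulo $v^3-1$:
\[
M(v)\equiv M_0+M_1v^2+M_2v^4 .
\]
Since $(v-1)^3\equiv-3v(v-1)$, the power $(v-1)^n$ is divisible by $3^{\lfloor(n-1)/2\rfloor}$ modulo $v^3-1$. The exponent of $3$ in $n!$ is at most $\lfloor(n-1)/2\rfloor$. Hence the $M_i$ have entries in $\mathbb Z_{(3)}[[z]]$.

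On $2\times2$ matrices consider the symmetric bilinear form $\langle Y,Y'\rangle=\det(Y+Y')-\det Y-\det Y'$, and set
\[
\Gamma(z)=\det\bigl(\langle M_i,M_j\rangle\bigr)_{0\le i,j\le2}\in\mathbb Z_{(3)}[[z]].
\]
All these series converge at $z_0$. By Lemma \ref{red}, at $z=z_0$ one nonzero row vector annihilates the first columns of $M(1),M(\omega),M(\omega^2)$, and hence those of $M_0,M_1,M_2$. On the space of matrices whose first column is annihilated by this vector, $\det$ is a product of two linear forms. So the bilinear form has rank at most $2$ there, and $\Gamma(z_0)=0$.

{\bf iii)} \emph{The lowest coefficient of $\Gamma$ is a $3$-adic unit.} Put $E=z^2/4$. The Frobenius solutions of \eqref{bes} give the matrix $N(v)$ with columns
\[
\sum_{h\ge0}\frac{E^hv^{2h}}{h!\,(1-\nu)_h}\binom1{2h},\qquad
\frac1{2\nu}\sum_{l\ge0}\frac{E^lv^{2\nu+2l}}{l!\,(1+\nu)_l}\binom1{2\nu+2l}.
\]
We have $\det N(v)=v^{2\nu}$ and $M(v)=N(v)C$, where $C$ does not depend on $v$. By Abel's identity, $\det C=\det M(1)$ is a multiple of $z^{2\nu}$. The leading coefficients of $\theta_k$ and $\theta_{k-1}$ give $\det C=2(-1)^kz^{2k+1}$. Defining $N_i$ in the same way as $M_i$, we get
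\[
\Gamma=8(-1)^kz^{6k+3}\det G,\qquad G=\bigl(\langle N_i,N_j\rangle\bigr).
\]
The matrix $N_i$ collects the terms with $h\equiv i$ and $l\equiv i-\nu\pmod 3$, where $\nu$ is viewed in $\mathbb Z_{(3)}$. The determinant of term $h$ of the first column and term $l$ of the second, without the powers of $v$, is $[h,l]E^{h+l}$ with
\[
[h,l]=\frac{\nu+l-h}{\nu\,h!\,l!\,(1-\nu)_h(1+\nu)_l}.
\]
Thus $G_{ij}$ is the sum of $[h,l]E^{h+l}$ over $h\equiv i$, $l\equiv j-\nu$, plus the same sum with $i$ and $j$ exchanged. There are three cases.

\begin{itemize}
\item $\nu\equiv0$. Put $\mu_1=1/(1-\nu^2)$ and $\mu_2=1/(4-\nu^2)$. Then $G_{ij}=E^{i+j}(g_{ij}+O(E^3))$, where
\[
(g_{ij})=\begin{pmatrix}2&0&-\mu_1\\0&2\mu_1&\mu_1\mu_2\\-\mu_1&\mu_1\mu_2&\mu_1\mu_2/2\end{pmatrix}.
\]
Hence
\[
\det G=\frac{2(4\nu^2-13)}{(1-\nu^2)^3(4-\nu^2)^2}\,E^6+O(E^9).
\]

\item $\nu\equiv-1$. Up to a factor $1+O(E^3)$ in each entry,
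\[
G=\begin{pmatrix}\dfrac{2E}{\nu}&\dfrac{E^2}{2\nu(1-\nu)}&1\\[2ex]
\dfrac{E^2}{2\nu(1-\nu)}&\dfrac{E^3}{\nu(1-\nu)(2+\nu)}&-\dfrac E\nu\\[2ex]
1&-\dfrac E\nu&-\dfrac{E^2}{\nu(1-\nu)}\end{pmatrix}.
\]
Hence
\[
\det G=-\frac{4}{\nu^3(1-\nu)(2+\nu)}\,E^3+O(E^6).
\]

\item $\nu\equiv1$. The symbol $[h,l]$ is invariant under $(h,l,\nu)\mapsto(l,h,-\nu)$. So the previous formula for $\det G$ holds with $-\nu$ in place of $\nu$.
\end{itemize}

In each case the leading coefficient is a $3$-adic unit. Since $\Gamma\in\mathbb Z_{(3)}[[z]]$ and $0<|z_0|_3<1$, the lowest term of $\Gamma(z_0)$ is strictly larger in absolute value than all the others. So $\Gamma(z_0)\neq0$, which contradicts ii).
\end{proof}

\medskip{\bf 3.2 Explicit form and limiting shape}\medskip

\begin{proposition}\label{explicit}
For $k\ge2$, the determinant $\Delta_k(z)$ is a nonzero multiple of $z^6P_k(z^3)$, and
\begin{equation}\label{P}
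P_k(w)=\sum_{j=0}^{k-1}\frac{(-1)^j}{8^j\,j!}\left[\prod_{i=0}^{2j-1}(k-j+1+2i)(k-3j+2+2i)\right]w^{k-1-j}.
\end{equation}
\end{proposition}

\begin{proof}
The polynomial $\Delta_k$ has degree $3k+3$. It does not change if each $\theta$ is replaced by $\chi$, since $1+\omega+\omega^2=0$. After one column operation the columns then vanish at $0$ to orders at least $0,2,4$, so $z^6$ divides $\Delta_k$. By Lemma \ref{red} and Theorem \ref{simple}, $\Delta_k$ also vanishes at the $3k-3$ distinct roots of $P_k(z^3)$. This proves the first claim.

Let $K_j=z^{-\nu}\chi_k(\omega^jz)$, with $j$ taken modulo $3$, so that $\cD^2K_j=(\nu^2+\omega^{2j}z^2)K_j$. Put $U=K_0K_1K_2$, $V=(\cD K_0)(\cD K_1)(\cD K_2)$ and
\[
F_n=\sum_j\omega^{nj}(\cD K_j)K_{j+1}K_{j+2},\qquad H_n=\sum_j\omega^{nj}K_j(\cD K_{j+1})(\cD K_{j+2}).
\]
Differentiation gives
\begin{align*}
\cD U&=F_0,& \cD V&=\nu^2H_0+z^2H_2,\\
\cD F_0&=3\nu^2U+2H_0,&\cD H_0&=3V+2\nu^2F_0-z^2F_2,\\
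\cD F_1&=3z^2U-H_1,&\cD H_1&=-\nu^2F_1-z^2F_0,\\
\cD F_2&=-H_2,&\cD H_2&=-\nu^2F_2+2z^2F_1 .
\end{align*}
Eliminating $V$, $F_0$ and the $H_n$, we obtain
\begin{gather*}
(\cD^2-\nu^2)F_2=-2z^2F_1,\qquad(\cD^2-\nu^2)F_1=z^2(4\cD+6)U,\\
(\cD^2-\nu^2)(\cD^2-9\nu^2)U=-z^2(8\cD+4)F_2 .
\end{gather*}
Expansion of $\Delta_k$ along its second column shows that $F_2$ is proportional to $z^{-2-3\nu}\Delta_k$. Write $P_k=\sum p_jw^{k-1-j}$. The behavior at infinity gives $U=z^{-3/2}(1+O(z^{-3}))$ and $F_2=-3\sum p_jz^{-1/2-3j}$. The coefficient of $z^{-3/2}$ in the last equation yields $p_1=-(k-1)k(k+1)(k+2)/8$. The three equations together yield
\[
64(j+1)(j+2)\,p_{j+2}=(k-j-1)(k+j+2)\prod_{i=0}^2(k-3j-2i)(k+3j+1+2i)\;p_j .
\]
The coefficients in \eqref{P} satisfy this recurrence with the same $p_0$ and $p_1$.
\end{proof}

For example,
\begin{gather*}
P_3=w^2-15w-45,\qquad P_4=w^3-45w^2-4725,\\
P_5=w^4-105w^3+1575w^2-1488375 .
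\end{gather*}

From now on $z_1,\dots,z_{3k-3}$ denote the roots of $P_k(z^3)$. To locate them for large $k$ we use a classical result \cite{Olv,SV}. The zeros of $\theta_k(k\zeta)$ stay bounded as $k\to\infty$, and their limit set is the arc
\[
\cC=\left\{\zeta:\ {\rm Re}\,\zeta\le0,\ |\zeta|\le1,\ \left|\frac{\zeta e^{\sqrt{1+\zeta^2}}}{1+\sqrt{1+\zeta^2}}\right|=1\right\}.
\]
Their normalized counting measures $\mathfrak m_k$ converge weakly to the probability measure $d\mathfrak m=\pi^{-1}|\sqrt{1+\zeta^2}\,d\zeta/\zeta|$ on $\cC$.

\begin{theorem}\label{shape}
As $k\to\infty$, the limit set of the points $z_j/k$ is $\Sigma=\cC\cup\omega\cC\cup\omega^2\cC$, and none of them escapes to infinity. Their normalized counting measures converge weakly to the average of the three rotations of $\mathfrak m$.
\end{theorem}

\begin{proof}
By \eqref{bes}, the function
\[
g_k(\zeta)=k\zeta^2\frac{\theta_{k-1}(k\zeta)}{\theta_k(k\zeta)}=\zeta-\zeta\int\frac{d\mathfrak m_k(\zeta')}{\zeta-\zeta'}
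\]
satisfies $k^{-1}\cD g_k=g_k^2+(2+k^{-1})g_k-\zeta^2$. It converges locally uniformly off $\cC$ to a function $g$. Hence $g^2+2g=\zeta^2$, with $g\sim\zeta^2/2$ at $0$ and $g\sim\zeta$ at infinity. Proposition \ref{explicit} gives
\begin{equation}\label{ratio}
\frac{P_k(k^3\zeta^3)}{\prod_j\theta_k(k\omega^j\zeta)}=\frac{C_0}{k^3\zeta^6}\det\bigl(1,\ g_k(\omega^j\zeta),\ \omega^{2j}\zeta^2\bigr)_{j=0,1,2},
\end{equation}
where $|C_0|$ does not depend on $k$. Off $\Sigma$, the determinant converges to the Vandermonde determinant of the three values $g(\omega^j\zeta)$. These values are distinct for $\zeta\ne0$, because the numbers $\omega^{2j}\zeta^2$ are distinct. The limit has a zero of exact order $6$ at $0$ and a pole of exact order $3$ at infinity. By Hurwitz's theorem, all the $z_j/k$ eventually lie in any given neighborhood of $\Sigma$.

Also $k^{-1}\log|\cdot|$ of \eqref{ratio} tends to zero off $\Sigma$. So any weak limit of the counting measures has the same logarithmic potential as the stated measure outside a set of zero area. The two measures therefore coincide, and their support is all of $\Sigma$.
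\end{proof}

{\bf Remark}. The arc $\cC$ is a symmetric radial graph over $\pi/2\le\arg\zeta\le3\pi/2$, whose radius increases from the middle to the ends $\pm\ii$. The three arcs therefore cross on the rays $\arg\zeta=0,\pm2\pi/3$. Their middle parts bound a curvilinear triangle, and each side continues through a further angle $\pi/6$ past each vertex.

\section{{\bf The dynamics of the modified triangular structure}}

In this section $k\ge3$, $a$ and $c$ are fixed, and $S\to\infty$ in $\mathbb C$. Let $R$ be any cube root of $-S/\kappa$. We write $u(Z)$ for the normalized solution $(-1)^kq^{[2k]}/q_0$. Multiplying $f$ in \eqref{f} by an invertible even series does not change $L_k(f)$, so
\begin{equation}\label{core}
L_k(f)={\rm span}\{s^{2k-2},\ s^{2j}\hat f:\ 0\le j\le k-2\},\qquad\hat f=s^3-\frac{\kappa+\epsilon}{S\,T}.
\end{equation}

\medskip{\bf 4.1 The shell and the fundamental center}\medskip

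\begin{theorem}\label{main}
{\rm(1)} For both choices {\rm(E)} and {\rm(L)}, and any fixed $\eta>0$,
\[
u(Z)=1+\sum_{j=1}^{3k-3}\bigl(u_1(Z-Rz_j)-1\bigr)+O(|S|^{-1/3})
\]
uniformly for $|Z|\ge\eta|R|$. The $3k-3$ points $z_j$ are nonzero and distinct.

{\rm(2)} For {\rm(L)} with any $k\ge3$, and for {\rm(E)} with $3\le k\le5$,
\[
u(Z)=u_{k-3}(Z)+\sum_{j=1}^{3k-3}\bigl(u_1(Z-Rz_j)-1\bigr)+O(|S|^{-1/3})
\]
uniformly on the whole $(x,t)$ plane.
\end{theorem}

\begin{proof}
Write $L(Z)=e^{\xi s}L_k(f)$, so that $u(Z)=u(L(Z))$.

(1) After $s$ is replaced by $s/R$, we have $\epsilon=O(|R|^{-2})$ and $\tau=O(|R|^{-1})$. Hence $f(s/R)=1+s^3+O(|R|^{-2})$. By \eqref{flow}, for bounded $z$ the subspace $\delta_R^{-1}L(Rz)$ differs from $e^{zs}L_k(1+s^3)$ by $O(|R|^{-2})$ in $C^1$.

By Theorem \ref{simple}, each $z_j$ is a simple zero of $\Theta_{k,3}$. Lemma \ref{dil}(b) applies with $\gamma=|R|^{-2}$. Replacing $z_r$ by $z_j$ moves the argument of $u_1$ by $O(|R|^{-1})$. So
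\[
u(Z)=u_1(Z-Rz_j)+O(|R|^{-1})
\]
for $Z/R$ in a fixed neighborhood of $z_j$.

On the rest of an annulus $\eta\le|Z/R|\le C$, the polynomial $\Theta_{k,3}(Z/R)$ is bounded away from zero. There Lemma \ref{dil}(a) gives $u=1+O(|R|^{-1})$. For $|Z|\ge C|R|$, dilate by $r=|Z|$ instead. Then $f(s/r)=1+O(C^{-3})$, so for large $C$ the subspace $\delta_r^{-1}L(Z)$ is close to $e^{zs}L_k(1)$ with $|z|=1$. Again Lemma \ref{dil}(a) gives $u=1+O(|R|^{-1})$. In each region, the remaining terms of the sum are $O(|R|^{-1})$ by \eqref{decay}.

(2) The series $f$ for (E) and (L) differ by $O(s^{11})$, so they agree in $\cV_k$ for $k\le5$. We may therefore take $T=1$. By (1) and \eqref{decay}, it suffices to show that $u=u_{k-3}+O(|R|^{-1})$ for $|Z|\le\eta|R|$, with some small $\eta>0$.

Put $L'(Z)=e^{\xi s}s^3L_{k-3}(1)$. By Proposition \ref{reg}, $u(L'(Z))=u_{k-3}(Z)$. Replacing $\hat f$ by $s^3$ in \eqref{core} gives exactly $s^3L_{k-3}(1)$. So, with $r=\max(1,|Z|)$,
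\[
{\rm dist}\bigl(\delta_r^{-1}L(Z),\ \delta_r^{-1}L'(Z)\bigr)=O(r^3/|S|).
\]
For bounded $r$, the Lipschitz property gives $u-u_{k-3}=O(|S|^{-1})$. For large $r$, \eqref{flow} shows that $\delta_r^{-1}L'(Z)$ is close to $e^{zs}s^3L_{k-3}(1)$ with $|z|=1$, where $\pi_0\neq0$. If $\eta$ is small, both subspaces lie in a fixed compact subset of $\{\pi_0\ne0\}$. Lemma \ref{dil}(a) then gives $u-u_{k-3}=O(r^2/|S|)=O(|R|^{-1})$.
\end{proof}

Thus the waves on the shell have limiting height $3c$, and in case (2) the amplitude at the origin tends to $(2k-5)c$. For $k=5$, $a=0$ and $c=1$, the twelve outer waves seen in \cite{G} are centered at the solutions of $P_5(-(x+\ii t)^3/S)=0$.

\medskip{\bf 4.2 Break-up of the center}\medskip

From order six on, the higher powers of $\tau$ in (E) enter the determinant, and the center no longer stays in a bounded region.

\begin{theorem}\label{break}
Take the coefficients {\rm(E)} and $k\ge6$. Put $J=\lfloor(k-2)/4\rfloor$ and $p=8J-3$. There are points $Z_1(S),\dots,Z_p(S)$ such that
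\[
u(Z_j(S)+Z)\longrightarrow u_1(Z)\quad\text{locally uniformly as }S\to\infty .
\]
Their distances from the origin and from one another are of exact order $|S|^{(2J-1)/p}$. They therefore recede to infinity while staying far inside the shell. For $k=6$ they can be taken to be the five solutions of
\[
Z^5=\frac{15\,S}{4c^2\kappa\lambda_0^2},
\]
and the wave at the origin also tends to $u_1$.
\end{theorem}

\begin{proof}
Write $1/T=\tau\cot\tau=1-\sum_{j\ge1}b_j\tau^{2j}$, where all $b_j>0$ and $b_1=1/3$. Since $\tau=dSs^4(1+O(s^2))$,
\[
\hat f=s^3-\frac{\kappa+\epsilon}S+\sum_{j\ge1}\kappa b_jd^{2j}S^{2j-1}s^{8j}(1+O(s^2)),
\]
where the $O(s^2)$ terms are even and independent of $S$. The terms with $8j\ge2k-2$, that is with $j>J$, do not affect the span \eqref{core}, and we drop them. Choose $r$ with $r^p=\kappa b_Jd^{2J}S^{2J-1}$. The exponents $(2j-1)/(8j-3)$ increase with $j$ and are less than $1/4$. Hence $r^3\hat f(s/r)\to s^3(1+s^p)$. With $n=k-3$, it follows from \eqref{flow} that
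\[
\delta_r^{-1}L(rz)\longrightarrow e^{zs}s^3L_n(1+s^p)\quad\text{locally in }C^1 .
\]
The coordinate $\pi_0$ of the limit is $\Theta_{n,p}(z)$, which has nonzero roots because $p\le2n-1$.

At least one nonzero root is simple. If $k\ne9$, then $p\ge n\geq 3$, so $1+s^p=e^{s^p}$ in $\cV_n$. Wu and Zhang \cite[Theorem 1.1(ii)]{WZ} proved that, for $p\ge n\ge3$, all nonzero roots of the Wronskian of the coefficients of $s,s^3,\dots,s^{2n-1}$ in $e^{zs+s^p}$ are simple. If $k=9$, then $\Theta_{6,5}$ is a power of $z$ times a quartic in $z^5$. Every root of an Adler-Moser polynomial has triangular multiplicity \cite[Theorem 1]{YY3}, so this quartic has a simple root.

Rotating a simple root by the $p$-th roots of unity gives $p$ simple roots. Lemma \ref{dil}(b) at each of them proves the first assertion, with $Z_j(S)=rz_r$.

For $k=6$ we have $r^5=-S/(12c^2\kappa\lambda_0^2)$ and $\Theta_{3,5}(z)=z(z^5+45)/45$. All six roots are simple. The convergence above has rate $\gamma=O(|r|^{-2})$, so $rz_r$ differs from $r$ times the root by $O(|r|^{-1})$. This gives the stated positions.
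\end{proof}

At order six the coefficients (E) therefore produce $15+5+1=21$ separate first order waves: a triangular shell of size $|S|^{1/3}$, a pentagon of size $|S|^{1/5}$, and one wave in the middle.

\section{{\bf Conclusion}}

The conjecture of \cite{G} has two parts. The part about the shell holds at every order: there are exactly $3k-3$ first order waves, and \eqref{P} gives their positions. The part about the center, read as the statement that a wave of order $k-3$ remains in a bounded region, holds for the original coefficients exactly when $k\le5$. With the linear coefficients (L) both parts hold for all $k\ge3$, and the error is $O(|S|^{-1/3})$ on the whole plane.

The error constants depend on $k$, so Theorem \ref{shape} describes the limit in which first $S\to\infty$ and then $k\to\infty$. The polynomials $\Theta_{k,p}$ with odd $p\ge5$ are the natural analogues for shells with $p$ sides. Our $3$-adic argument does not decide whether their nonzero roots are simple at every order.

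\end{document}
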